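\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,float}
\usepackage[hidelinks]{hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*.,leftmargin=2em,itemsep=1.5pt,topsep=4pt,parsep=0pt}
\newcommand{\io}[2]{\small\noindent\textbf{Input}\quad #1\par
  \noindent\textbf{Output}\quad #2\par}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\col}{\operatorname{col}}
\title{Distinguishing Vertices within Distance $r$\\ with $\Delta+r+1$ Edge Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every graph of large maximum degree $\Delta$ and minimum degree
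at least $Cr$ has a proper edge coloring with $\Delta+r+1$ colors in which any
two vertices within distance $r$ see different sets of colors. Here $r\ge2$ is
fixed and $C$ is an absolute constant. This proves a conjecture of
Przyby{\l}o~[European J.~Combin.~'18], who predicted that $\Delta+O_r(1)$
colors suffice and proved it for minimum degree linear in $\Delta$. For
bounded minimum degree, the best previous bound was $(1+o(1))\Delta$. Our
number of colors is optimal for every $r\ge2$, and the degree threshold is
optimal up to the value of $C$.

We spread the color sets of the vertices by exchanges on alternating paths,
each of which affects only its two ends. This leaves each vertex that misses
many colors with at most one possible conflict, which we remove without using
a new color. The vertices of nearly maximum degree are then distinguished by
giving one spare color to a matching.
\end{abstract}

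\section{Introduction}
A proper edge coloring gives each vertex a \emph{color set}, the set of colors
on its edges. It \emph{distinguishes} two vertices if their color sets differ.
By Vizing's theorem~\cite{Vizing}, a simple graph of maximum degree $\Delta$
can be properly edge-colored with $\Delta+1$ colors. We ask how many more
colors are needed to distinguish all nearby vertices.

Burris and Schelp~\cite{BS} studied colorings that distinguish every pair of
vertices. Balister, Kostochka, Li, and Schelp~\cite{BKLS} determined the
number of colors required, to within one, for $n$-vertex graphs with minimum
degree $\delta\ge5$ and $\Delta\ge\sqrt{2n}+4$. Zhang, Liu, and
Wang~\cite{ZLW} required only adjacent vertices to be distinguished. For large
$\Delta$ and no isolated edges, Hatami~\cite{Hatami} showed that $\Delta+300$
colors then suffice. Joret and Lochet~\cite{JL} lowered this to $\Delta+19$.

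Between these extremes lies the \emph{$r$-adjacent strong chromatic index}
$\chi'_{a,r}(G)$, the least number of colors in a proper edge coloring that
distinguishes all pairs within distance $r$~\cite{ABN,Prz}.
Przyby{\l}o~\cite{Prz} conjectured that Hatami's theorem extends to every
distance: for each $r$ there are constants $\delta_0$ and $C_0$ such that
\[
 \chi'_{a,r}(G)\le\Delta+C_0
 \qquad\text{whenever $G$ has no isolated edge and }\delta\ge\delta_0 .
\]
He showed that a degree condition is necessary for $r>2$. He also proved the
conjectured bound when $\delta\ge\varepsilon\Delta$, with $C_0$ depending on
$\varepsilon$, and the bound $(1+o(1))\Delta$ when $\delta\ge r+2$.

These results leave open the graphs in which degrees vary widely. There, a
vertex of degree $\Delta$ may have $\Delta$ neighbors of bounded degree, all
in need of repair. A constant number of new colors can reach only a constant
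number of those edges.

\subsection{Contribution}
We prove the conjecture, with the best possible additive constant for large
$\Delta$.
\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $r\ge2$ there is a
$\Delta_0$ with the following property. Every simple graph $G$ with minimum
degree at least $Cr$ and maximum degree $\Delta$ satisfies
\[
 \chi'_{a,r}(G)\le\max\{\Delta,\Delta_0\}+r+1 .
\]
For fixed $r$, such a coloring can be found in expected polynomial time.
\end{theorem}
The case $r=1$ of the conjecture follows from Hatami's theorem, so the
conjecture holds for all $r$. For each $r\ge2$, regular graphs of arbitrarily
large degree need $\Delta+r+1$ colors. For $r\ge3$, the conjecture fails at
minimum degree $r-2$ (Proposition~\ref{prop:sharp}). We do not determine the
exact degree threshold, and our constants $C$ and $\Delta_0$ are large.

The proof uses distances only to bound the number of constraints at a vertex.
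It applies to any prescribed family of pairs in which each vertex occurs at
most $\Delta^r$ times (Proposition~\ref{prop:general}).

\section{Technical overview}\label{sec:overview}
We start from a coloring with $\Delta+r$ colors and keep one color in reserve.
Exchanges on alternating paths first make the color sets look random
(Section~\ref{sec:ov-marks}). Refining a partition of the palette then reduces
most conflicts to a matching (Section~\ref{sec:ov-blocks}). A deterministic
repair and the reserved color finish the task (Section~\ref{sec:ov-last}).

\subsection{Moving marks along paths}\label{sec:ov-marks}
A color set is determined both by its present colors and by its missing ones.
We call the shorter list the \emph{marks} of the vertex. Exchanging two colors
on a maximal alternating path may recolor many edges, but it changes marks
only at the two ends. So if we pair up the colors and exchange each path with
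probability $1/2$, every count of marks is a sum in which each random bit
affects at most two terms. Such sums are concentrated, whatever the paths look
like. After $O(\log\Delta)$ rounds, the counts resemble those obtained by
permuting the palette independently at each vertex. No new color is used.

\subsection{From many rivals to one}\label{sec:ov-blocks}
Concentration alone leaves polylogarithmically many conflicts at a vertex, and
another random round could create new ones. We make progress permanent by
partitioning the palette into blocks. If two vertices miss different numbers
of colors in some block, exchanges inside blocks can never make their color
sets equal.

When we split the blocks in two and exchange across the split, the counts at
$v$ change randomly. Another vertex is unlikely to follow these changes unless
most of the relevant paths from $v$ end there. Only one vertex can have this
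property, so the surviving conflicts form a matching. For vertices of bounded
degree the failure probability is only a small constant. We therefore reduce
their number of conflicts to a constant before applying this argument.

\subsection{The last rival and the last color}\label{sec:ov-last}
Suppose that $u$ and $v$ have the same color set, and that every alternating
path from $v$ ends at $u$. Then a path from a neighbor $x\ne u$ of $v$ cannot
end at $v$. We use it to make $x$ miss a color that $v$ misses, and recolor
$vx$. The same $x$ may be used $\Delta$ times. However, each use returns a
missing color to $x$, and the next use can draw on the block that received it.
The block counts of $x$ therefore move by only a constant in total.

This repair needs $v$ to miss colors in every block, so it does not apply to
vertices of nearly maximum degree. Each of those has at least $r$ marks and at
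most $\Delta^r$ competitors, and spreading leaves it few conflicts. We cover
one end of every conflict by a matching and give that matching the reserved
color. The matching is taken from a random subgraph, chosen so that no new
conflict can arise.

\subsection{Comparison with prior work}
\paragraph{Spreading marks.}
Our starting point is the spreading lemma behind the star restoration of
Giliberti, Hajiaghayi, and Yun~\cite{GHY}. Using the bitwise color pairing of
Fineman and Mohammadi~\cite{FM}, they balance one missing color per vertex on
prescribed vertex sets, because a path carries at most two marks. Their error
is polylogarithmic in $n$. We extend their argument to present colors and to
several marks at once, and make the error independent of $n$. Exchanges were
used earlier to balance color sets over a whole graph~\cite{BKLS}, and our
joining of paths by auxiliary links is in the spirit of that work. Iterated
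halving by the local lemma follows Alon~\cite{Alon}.

\paragraph{New colors.}
Hatami~\cite{Hatami} and Joret and Lochet~\cite{JL} recolor a random subgraph
of bounded degree with new colors. The latter also pass through a matching of
conflicts. Our last step is of this kind, but it uses a single color.
Table~\ref{tab:bounds} lists the bounds for distance $r$.
\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lcc@{}}
\hline
Result & Minimum degree & Colors\\
\hline
Przyby{\l}o~\cite{Prz} & $\varepsilon\Delta$ & $\Delta+O_{r,\varepsilon}(1)$\\
Przyby{\l}o~\cite{Prz} & $r+2$ & $(1+o(1))\Delta$\\
This paper & $Cr$ & $\Delta+r+1$\\
\hline
\end{tabular}
\caption{Upper bounds on $\chi'_{a,r}$ for fixed $r\ge2$ and large $\Delta$.}
\label{tab:bounds}
\end{table}

\section{Preliminaries}\label{sec:prelim}
Fix $r\ge2$ and let $\Delta$ be sufficiently large in terms of $r$. Constants
in asymptotic notation may depend on $r$, while constants called
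\emph{absolute} do not. The graph $G$ is simple and has all degrees between
$Cr$ and $\Delta$, where $C\ge300$ is a large absolute constant. Let $\Lambda$
be a graph on $V(G)$ of maximum degree at most $\Delta^r$. Two vertices are
\emph{rivals} if they are adjacent in $\Lambda$ and have the same degree in
$G$. Vertices of different degrees are always distinguished. We set
\[
 q=\Delta+r,\qquad L=\lceil\log_2q\rceil,\qquad
 t=\lfloor\Delta^{1/140}\rfloor,\qquad P=t^7,\qquad s=150r .
\]

Until the last step, all colorings are proper and use a palette of $q$ colors.
Let $M(v)$ be the set of these colors missing at $v$, so $|M(v)|\ge r$. The
set $\tau(v)$ of \emph{marks} consists of the colors present at $v$ if
$d(v)\le q/2$, and equals $M(v)$ otherwise. A vertex is \emph{small} if
$d(v)\le L^5$, \emph{full} if $|M(v)|\le t^2$, and \emph{middle} otherwise.
Rivals belong to the same class.

\paragraph{Blocks and signatures.}
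Given a partition of the palette into \emph{blocks}, the \emph{signature} of
$v$ is the vector of counts $|M(v)\cap B|$ over all blocks $B$. Two vertices
are \emph{close} if their signatures have $\ell_1$-distance less than $30$.
Counting present colors gives the same distance. Exchanging two colors of one
block on a two-color component preserves every signature. Refining the
partition cannot decrease any distance.

\paragraph{Chains.}
We maintain a family of disjoint \emph{protected} pairs $\{w,w'\}$ with
$d(w)=d(w')$ and $M(w)\ne M(w')$. A \emph{pairing} is a set of disjoint pairs
of colors. Given a pairing, choose for each protected pair a \emph{witness}
$z\in M(w)\setminus M(w')$, where either member may play the role of $w$. If
$z$ is paired with a color $z'\in M(w')\setminus M(w)$, add an auxiliary edge
$ww'$, called a \emph{link}, to the subgraph of colors $z,z'$.

The \emph{chains} of a color pair are the nontrivial components of its
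subgraph, links included. To \emph{exchange} a chain is to swap the two colors
on its real edges. A color pair is \emph{odd} at $v$ if exactly one of its
colors is a mark of $v$.

\begin{lemma}\label{lem:chains}
Every chain is a path or a cycle. Exchanging any set of chains of a pairing
keeps the coloring proper and every protected pair distinguished. A vertex $v$
on no link is an end of a chain of $\{a,b\}$ exactly when $\{a,b\}$ is odd at
$v$. Exchanging that chain transposes $a,b$ in $\tau(v)$, and no other chain
of $\{a,b\}$ affects $\tau(v)$.
\end{lemma}
\begin{proof}
Each end of a link has exactly one real edge in the two colors, so all degrees
are at most two. A chain is a union of two-color components, which gives
properness and the claims about $v$.

Consider a protected pair with witness $z$. If $z$ is unpaired, it remains a
witness. If the pair has a link, its members miss opposite colors of
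$\{z,z'\}$ and are exchanged together. Otherwise $w$ misses more colors of
$\{z,z'\}$ than $w'$ does, and exchanges preserve these two numbers.
\end{proof}
In particular, a chain affects the marks of at most two unprotected vertices.
A \emph{random exchange} along a pairing exchanges each of its chains
independently with probability $1/2$.

\paragraph{Probabilistic tools.}
We use the local lemma~\cite{AS} in the following form. Suppose that bad
events are determined by independent variables, and that each event $A$ shares
variables with at most $D_A$ others. If some $x\in(0,1)$ satisfies
$\Pr[A]\le x(1-x)^{D_A}$ for all $A$, then some outcome avoids them all. This
holds in particular when $D_A\le D$ and $e(D+1)\Pr[A]\le1$ for all $A$. The
algorithm of Moser and Tardos~\cite{MT} finds such an outcome with at most
$x/(1-x)$ expected resamplings per event.

Let $Y=\sum_iY_i$ have mean $\mu$, where the $Y_i\in[0,1]$ are functions of
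independent bits and each bit affects at most two terms. Finner's
inequality~\cite{Finner}, as used for such sums in~\cite{GLSS}, gives
\[
 \E e^{\lambda Y}\le\prod_i\bigl(\E e^{2\lambda Y_i}\bigr)^{1/2}
 \le\exp\bigl((e^{2\lambda}-1)\mu/2\bigr).
\]
For $0<\varepsilon\le1$ and $\theta\ge0$, taking $\lambda=\pm\varepsilon/2$
yields
\begin{equation}\label{eq:tail}
 \Pr\bigl[|Y-\mu|>\varepsilon\mu+\theta\bigr]\le2e^{-\varepsilon\theta/2}.
\end{equation}
We also use McDiarmid's inequality~\cite{McD}. A function of $N$ independent
variables, each of which can change it by at most $c$, deviates from its mean
by more than $\theta$ with probability at most $2\exp(-2\theta^2/(Nc^2))$.

\paragraph{Spreading many counts at once.}
A \emph{test} consists of a set $X$ of unprotected vertices and a family
$\mathcal T$ of $j$-element sets of colors. We call $j$ its \emph{order}. Its
\emph{value} and its \emph{target} are
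\[
 Z=\sum_{u\in X}\bigl|\{T\in\mathcal T:T\subseteq\tau(u)\}\bigr|,\qquad
 \mu=\sum_{u\in X}\sum_{T\in\mathcal T}\prod_{c\in T}\rho_u(c),
\]
where $\rho_u(c)=|\tau(u)\cap B|/|B|$ for the block $B$ containing $c$. The
\emph{width} $\beta$ is $1$ if $j=1$. Otherwise it is any number $\beta\ge1$
such that, for each $u\in X$, no set of $|\tau(u)|$ colors contains more than
$\beta$ members of $\mathcal T$.

A collection of tests is \emph{admissible} if the orders are $O(1)$, each $X$
has size $\Delta^{O(1)}$, and each vertex belongs to $\Delta^{O(1)}$ tests.
All collections used below are admissible. Lemma~\ref{lem:spread} exchanges
chains inside blocks so that every test satisfies
\begin{equation}\label{eq:spread}
 Z\le1.05\mu+O(\beta L^3),\qquad\text{and also}\qquad
 Z\ge0.95\mu-O(L^3)\quad\text{if }j=1 .
\end{equation}
We call this \emph{spreading}. The test \emph{counting the marks of $v$ in
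$U$} has $X=\{v\}$, and its family consists of the singletons of $U$.

\section{The complete coloring algorithm}\label{sec:global}
Divide the palette into blocks $A_1,B_1,\ldots,A_t,B_t$ whose sizes differ by
at most one, with $|B_i|\le|A_i|$. We call $A_i\cup B_i$ a \emph{group}. From
Step~3 below, the current partition is this one or a refinement of it.

\subsection{Algorithm}
\begin{algorithm}[H]
\caption{Distinguishing all rivals}\label{alg:main}
\io{Graphs $G$ and $\Lambda$ as in Section~\ref{sec:prelim}.}
   {A proper edge coloring of $G$ with $q+1$ colors that distinguishes all rivals.}
\begin{steps}
\item Color $G$ with $q$ colors by Vizing's theorem. No pair is protected.
\item Separate the middle vertices (Section~\ref{sec:middle}).
\item Repair the pairs of close middle rivals (Section~\ref{sec:repair}) and
protect them.
\item Separate the small vertices, refining the blocks
(Section~\ref{sec:small}).
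\item Repair the pairs of close small rivals and protect them.
\item Spread inside the current blocks, with the tests below.
\item Give a matching the spare color (Section~\ref{sec:spare}).
\end{steps}
\end{algorithm}
For a full vertex $v$, let $k=|M(v)|$ and $j=\min\{k,2r\}$. Step~6 has one
test for each such $v$ and each set $T$ of $j$ colors. Its family is $\{T\}$,
so its width is $1$. If $k\ge2r$, then $X$ is the set of all rivals of $v$. If
$k<2r$, then $X$ consists of those rivals whose marks all lie in groups that
meet $T$.

\subsection{Analysis}
By Lemmas~\ref{lem:middle} and~\ref{lem:small}, the pairs passed to each
repair are disjoint, and their members miss at least five colors in every
block. Lemma~\ref{lem:repair} therefore applies. Each repair distinguishes its
pairs and moves every signature by at most $6$ in $\ell_1$-distance.

\begin{lemma}\label{lem:state}
After Step~6, the following hold.
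\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Any two rivals with the same missing set are full.
\item For every vertex $v$ and color $c\notin M(v)$, at most $P$ rivals $u$ of
$v$ have $M(u)\subseteq M(v)\cup\{c\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take small or middle rivals $u,v$ that do not form a protected pair. Their
signatures had distance at least $30$ after Step~2 or Step~4. Each of the two
repairs lowers the distance by at most $12$, and no other later step lowers
it. Hence $|M(u)\triangle M(v)|\ge6$. Protected pairs stay distinguished,
which proves (i). The inclusion in (ii) forces $|M(u)\triangle M(v)|\le2$. So
if $v$ is not full, only its protected partner can satisfy it.

Now let $v$ be full, with $k$ and $j$ as above. We claim that for every set
$T$ of $j$ colors, at most $t^6L^{O(1)}$ rivals of $v$ miss all of $T$. By
Lemma~\ref{lem:small}, every block has size at least $b=q/(tL^{O(1)})$. If
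$k\ge2r$, the test for $v$ and $T$ has target at most
$\Delta^r(t^2/b)^{2r}\le1$.

If $k<2r$, let $U$ be the union of the groups meeting $T$. Spreading preserves
signatures, so a rival outside $X$ cannot end with missing set $T$. Each
repair changes the number of marks of a vertex in $U$ by at most $3$. Thus
every member of $X$ had at least $k-6$ marks in $U$ after Step~2.
Lemma~\ref{lem:middle}(c) gives $|X|\le(\Delta^rt^{6-k}+1)L^{O(1)}$, a bound
that is trivial for $k\le6$. Since $k\ge r$, the target is at most
\[
 |X|\,(k/b)^k\le(\Delta^rt^{6-k}+1)(t/q)^kL^{O(1)}\le t^6L^{O(1)} .
\]
In both cases the claim follows from~\eqref{eq:spread}.

Finally, fix $j+1$ colors of $M(v)\cup\{c\}$. A rival counted in (ii) misses
at least $j$ of them. So there are at most $(j+1)t^6L^{O(1)}\le P$ such
rivals.
\end{proof}

\begin{proposition}[General guarantee]\label{prop:general}
Let $r\ge2$ and let $\Delta$ be sufficiently large. Let $G$ have all degrees
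between $Cr$ and $\Delta$, and let $\Lambda$ be a graph on $V(G)$ of maximum
degree at most $\Delta^r$. Algorithm~\ref{alg:main} returns a proper edge
coloring with $\Delta+r+1$ colors that distinguishes the ends of every edge of
$\Lambda$. For fixed $r$, its expected time is polynomial in $|V(G)|$ and
$\Delta$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:state} supplies the hypotheses of Lemma~\ref{lem:spare}, which
gives the coloring. Each of the $O(L)$ applications of the local lemma has
polynomially many events, and each event can be checked in polynomial time.
The Moser--Tardos algorithm handles these steps. The rest consists of Vizing's
algorithm, the repairs, an Euler orientation, and a perfect matching
computation.
\end{proof}
Fewer than or exactly $\Delta\sum_{i<r}(\Delta-1)^i\le\Delta^r$ other vertices
lie within distance $r$ of a vertex. Let $\Lambda$ join all such pairs, and
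replace $\Delta$ by $\max\{\Delta,\Delta_0\}$. This proves
Theorem~\ref{thm:main}.

The lower bounds are counting arguments of the kind used in~\cite{Prz}.
\begin{proposition}[Sharpness]\label{prop:sharp}
For every $r\ge2$ and infinitely many $\Delta$, some $\Delta$-regular graph
has $\chi'_{a,r}\ge\Delta+r+1$. For $r\ge3$, the ratio $\chi'_{a,r}/\Delta$ is
unbounded on graphs of minimum degree $r-2$ without isolated edges.
\end{proposition}
\begin{proof}
With $\Delta+r$ colors there are
$\binom{\Delta+r}{r}=(1+o(1))\Delta^r/r!$ color sets of size $\Delta$. Every
graph of maximum degree at most $\Delta$ is a subgraph of a $\Delta$-regular
graph. So it suffices to find such a graph with diameter at most $r$ and more
vertices than this. For $r=2,3$, the polarity graphs of projective planes and
generalized quadrangles have $(1-o(1))\Delta^r$ vertices for infinitely many
$\Delta$~\cite{Delorme}. For $r\ge4$, use the undirected de Bruijn graph on
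words of length $r$ over $\Delta/2$ letters, and note that $2^r<r!$.

For the second claim, take the de Bruijn graph on words of length $r-2$ over
$k$ letters, and attach $k$ leaves to each vertex. Raise the degree of each
leaf to $r-2$ by joining it to $r-3$ vertices of its own copy of $K_r$. For
large $k$ we have $\Delta\le3k$ and $\delta=r-2$. The $k^{r-1}$ former leaves
are pairwise within distance $r$, so at least $k^{(r-1)/(r-2)}$ colors are
needed.
\end{proof}

\section{Separating the middle vertices}\label{sec:middle}
A middle vertex has more than $L^5$ marks. One random exchange separates it
from all but one rival, provided that many color pairs are odd at it. Fix
injections $\iota:B_i\to A_i$ for $1\le i\le t$, and write $B_*=\bigcup_iB_i$.

\subsection{Algorithm}
\paragraph{First spreading.}
We treat the palette as a single block. For each middle $v$, we count its
marks in each $A_i$, in each $B_i$, and in $B_*$. We add a further test for
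each $v$ with $|\tau(v)|\le L^5$, each $1\le j\le s$, and each union $U$ of at
most $2s$ groups. Its vertices are the rivals of $v$, and its family consists
of all $j$-subsets of $U$.

\paragraph{Second spreading.}
We take the sets $B_i$ as blocks and make every other color a singleton block.
For each middle $v$, we count its marks in
$U_v=\{c\in B_*:\iota(c)\notin\tau(v)\}$.

\paragraph{Splitting the groups.}
We make a random exchange along the pairs $\{c,\iota(c)\}$. We keep an outcome
that satisfies (a) and (b) of Lemma~\ref{lem:middle} for the blocks $A_i,B_i$.

\subsection{Analysis}
The first lemma will also serve for the small vertices.
\begin{lemma}[One split]\label{lem:split}
Suppose that some blocks are matched in disjoint couples, and that every pair
of a pairing has one color in each block of a couple. Let $v$ be an
unprotected vertex with odd pairs in at least $N$ couples, where $N$ exceeds
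an absolute constant. For all but at most one unprotected $u\ne v$, the
probability that $u$ and $v$ are close after a random exchange is at most
$2^{-N/4}$.
\end{lemma}
\begin{proof}
In each of $N$ couples, fix one chain ending at $v$. At most one vertex is the
other end of more than half of these chains. For any other $u$, at least $N/2$
of them do not affect $M(u)$. Condition on the bits of all remaining chains.
Each free bit changes the difference of the two signatures within its own
couple and nowhere else. Thus the signatures differ in these couples
independently, each with probability at least $1/2$. The probability of fewer
than $30$ differences is at most $N^{30}2^{-N/2}\le2^{-N/4}$.
\end{proof}

\begin{lemma}\label{lem:middle}
The procedure can be completed so that the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every middle vertex has at most one close rival.
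\item Every middle vertex misses at least five colors in every block.
\item If $|\tau(v)|\le L^5$, $1\le j\le s$, and $U$ is a union of at most $2s$
groups, then at most $(\Delta^rt^{-j}+1)L^{O(1)}$ rivals of $v$ have $j$ or
more marks in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The test for $v,j,U$ has width at most $L^{5s}$. Its target is at most
$\Delta^r(|U|L^5/q)^j$, and $|U|=O(q/t)$. So~\eqref{eq:spread} gives (c) after
the first spreading. The later exchanges stay inside groups and preserve it.

Let $v$ be middle and put $k=|\tau(v)|$, so that $L^5<k\le q/2$. After the
first spreading, \eqref{eq:spread} gives
\[
 |\tau(v)\cap A_i|\le0.55|B_i|,\qquad
 |\tau(v)\cap B_i|\le k/t+O(L^3),\qquad
 |\tau(v)\cap B_*|\ge0.4k .
\]
Moreover, $v$ misses at least $t/2$ colors in every group. If its marks are
its missing colors, this follows from $k>t^2$ and the lower bound
in~\eqref{eq:spread}. Otherwise it follows from the first inequality above.

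The set $U_v$ contains at least a $0.45$ fraction of each $B_i$, and the
second spreading does not change it. The test for $v$ has target at least
$0.18k$, so $v$ ends with at least $k/10$ marks in $U_v$. Each such mark $c$
makes $\{c,\iota(c)\}$ odd at $v$. These odd pairs occupy at least
\[
 \frac{k/10}{k/t+O(L^3)}=\Omega(L^2)
\]
groups.

In the final exchange, we take a bad event for each middle $v$ and each rival
other than the exception of Lemma~\ref{lem:split}, namely that the two are
close. It has probability $2^{-\Omega(L^2)}$. We also take the event that $v$
misses fewer than five colors in a given block. In the group of that block, at
least $t/5$ pairs contain a color missing at $v$. Each independently leaves a
missing color in the block with probability at least $1/2$, so this event has
probability $2^{-\Omega(t)}$. An event depends on at most $q$ chains, each
chain has at most two ends, and each vertex occurs in $O(\Delta^r)$ events.
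The local lemma gives (a) and (b).
\end{proof}

\section{Separating the small vertices}\label{sec:small}
For a vertex of bounded degree, Lemma~\ref{lem:split} gives only a constant
failure probability. We must first make the dependencies equally small.

Let $H$ be the graph of close small rivals after Step~3. Its maximum degree is
$L^{O(1)}$. Indeed, the signatures of neighbors $u,v$ in $H$ had distance less
than $42$ after Step~2. Since $d(v)\ge2s$, we can fix $2s$ marks that $v$ had
at that time. Let $U$ be the union of their groups. Then $u$ had at least
$2s-42\ge s$ marks in $U$. Now apply Lemma~\ref{lem:middle}(c) with $j=s$,
using $t^s\ge\Delta^r$.

For a small vertex $v$ and a block $B$ that contains a mark of $v$, define the
\emph{load}
\[
 \ell(v,B)=\sum_{u\in\{v\}\cup N_H(v)}|\tau(u)\cap B| .
\]
Under any partition, all loads are at most some $p_1=L^{O(1)}$. Let $p_0$ be a
large absolute constant, and put $h=\lceil\log_2p_0\rceil+1$. Let
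$J=O(\log L)$ be the least nonnegative integer with $(2/3)^Jp_1\le p_0$.

\subsection{Algorithm}
\paragraph{Making the sizes divisible.}
In each block $B$, choose a subset $B'$ whose size is a multiple of $2^{J+h}$
and lies between $|B|/2$ and $2|B|/3$. Pair each color of $B\setminus B'$ with
its own color of $B'$. View each chain that is a path as an edge joining its
two ends. Orient this multigraph along Euler trails, so that a vertex of
degree $m$ has outdegree at least $\lfloor m/2\rfloor$. Exchange a chain if
the color on it at its tail lies outside $B'$. Then replace $B$ by the blocks
$B'$ and $B\setminus B'$, and call $B'$ \emph{active}.

\paragraph{Halving.}
We perform $J+h$ rounds. A round divides each active block into equal halves,
pairs the halves by a bijection, and makes a random exchange. The halves
become the new active blocks. We choose the outcomes by the local lemma, as
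described next.

\subsection{Analysis}
\begin{lemma}\label{lem:small}
The outcomes can be chosen so that every small vertex has at most one close
rival. Every final block has size at least $q/(tL^{O(1)})$, and in particular
contains five colors missing at any given small vertex.
\end{lemma}
\begin{proof}
The size bound holds because $2^{J+h}=L^{O(1)}$.

After the first step, a small vertex $v$ has at least
$\lfloor d(v)/2\rfloor\ge d(v)/3$ marks in active blocks. Unpaired colors are
active, a pair with two marks contributes one, and $v$ is the tail for at
least half of its odd pairs, rounded down.

\emph{The first $J$ rounds.} Suppose that all loads in active blocks are at
most $p$, where $p>p_0$. For each load $\ell(v,B)$, take the bad event that
one half of $B$ receives more than $2p/3$ of the marks it counts. The number
received by a half is a sum of indicators with mean at most $p/2$, and each
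chain affects at most two of them. By~\eqref{eq:tail} with $\varepsilon=1/6$
and $\theta=p/12$, the event has probability at most $4e^{-p/144}$.

The event depends on at most $p$ chains. Consider a chain with colors in $B$
and a small end $u$. The events that it affects through $u$ belong to vertices
of $\{u\}\cup N_H(u)$ with a mark in $B$. There are at most $\ell(u,B)\le p$
of these. So each event shares variables with at most $2p^2$ others. For large
$p_0$, the local lemma makes all new loads at most $2p/3$. After $J$ rounds,
all loads in active blocks are at most $p_0$.

At this point $v$ has marks in some number $m_v\ge d(v)/(3p_0)$ of active
blocks, and $m_v\ge60$ for large $C$. A close rival is a neighbor in $H$,
since distances have not decreased. It has marks in at least
$m_v-30\ge m_v/2$ of these blocks. Their loads sum to at most $p_0m_v$, so $v$
has at most $2p_0$ close rivals, now and in all later rounds.

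\emph{The last $h$ rounds.} Put $\eta=1/(3p_0h)$. Call $v$ \emph{ready} in a
round if it has odd pairs in at least $\eta d(v)$ of the blocks being divided.
Every small vertex is ready at least once, whatever the outcomes. To see this,
take one of its $m_v$ blocks. If no round has an odd pair at $v$ inside this
block, then every division splits the marks of $v$ there equally. Their number
is then divisible by $2^h>p_0$, which is impossible. Hence one round has odd
pairs inside at least $m_v/h\ge\eta d(v)$ of these blocks.

In each round, take a bad event for every ready $v$ and every close rival $u$
other than the exception of Lemma~\ref{lem:split}, namely that they remain
close. With $d=d(v)$, it has probability at most $2^{-\eta d/4}$ and depends
on at most $2d$ chains. Each vertex occurs in at most $4p_0$ events, so the
event shares variables with at most $16p_0d$ others. Define the absolute
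constant $x$ by $(1-x)^{16p_0}=2^{-\eta/8}$. For large $C$ we have
$2^{-\eta d/8}\le x$, and therefore
\[
 2^{-\eta d/4}\le x(1-x)^{16p_0d}.
\]
The local lemma applies. After a round in which $v$ is ready, it has at most
one close rival, and later rounds cannot add any.
\end{proof}

\section{Repairing a matching of conflicts}\label{sec:repair}
The partition stays fixed during a repair. The \emph{surplus} of a vertex in a
block is the amount by which its number of missing colors there exceeds the
initial number, or zero if it does not. Its \emph{total surplus} is the sum
over all blocks. Since $|M(v)|$ is constant, the $\ell_1$-distance of its
signature from the initial one is twice the total surplus.

\subsection{Algorithm}
\begin{algorithm}[H]
\caption{Repair}\label{alg:repair}
\io{Protected pairs $W$ and further pairs of rivals $W'$, all disjoint. Every
vertex in $W'$ misses at least five colors in each block.}
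   {A proper coloring on the same palette that distinguishes every pair of $W\cup W'$.}
\noindent Repeat the following while some $\{u,v\}\in W'$ has $M(u)=M(v)$.
\begin{steps}
\item Protect all distinguished pairs of $W\cup W'$. Choose a neighbor
$x\ne u$ of $v$ in $G$.
\item If $x$ is in a protected pair $\{x,x'\}$, choose its witness
$z\in M(x)\setminus M(x')$. Otherwise ignore $z$ below.
\item Choose $c\in M(x)\setminus\{z\}$. If $x$ has total surplus at least two,
take $c$ from a block in which $x$ has positive surplus.
\item If $c\in M(v)$, put $a=c$. Otherwise choose $a\in M(v)\setminus\{z\}$ in
the block of $c$.
\item If $a\notin M(x)$, form the chains of the single pair $\{a,c\}$. If the
chain ending at $v$ does not end at $u$, exchange it and end this iteration.
If it does end at $u$, exchange the chain ending at $x$.
\item Recolor $vx$ with $a$.
\end{steps}
\end{algorithm}

\subsection{Analysis}
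\begin{lemma}[Repair]\label{lem:repair}
Algorithm~\ref{alg:repair} stops after at most $|W'|$ iterations with the
stated output. It moves each signature by at most $6$ in $\ell_1$-distance.
\end{lemma}
\begin{proof}
We show by induction that each iteration distinguishes $\{u,v\}$, preserves
all distinguished pairs of $W\cup W'$, and leaves every total surplus at most
three.

The color $c$ exists because $|M(x)|\ge r\ge2$. If the total surplus of $x$ is
at least two, the blocks of positive surplus contain at least two of its
missing colors. The color $a$ exists because $v$ still misses at least
$5-3=2$ colors in each block.

Suppose that $a\notin M(x)$. Then $a\ne c$, so $c\notin M(v)=M(u)$, and
$\{a,c\}$ is odd at each of $u,v,x$. None of them lies on a link, since
$\{u,v\}$ is unprotected and $z\notin\{a,c\}$. Thus all three are ends of
chains. If the chain at $v$ does not end at $u$, exchanging it changes $M(v)$
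but not $M(u)$. Otherwise the chain at $x$ is a different chain. Exchanging it
makes $x$ miss $a$ and does not affect $u$ or $v$. In both cases
Lemma~\ref{lem:chains} preserves the protected pairs.

Whenever Step~6 is reached, all of $u,v,x$ miss $a$. The recoloring is proper,
and afterward $a\in M(u)\setminus M(v)$. The only other pair it can affect is
the pair of $x$. If that pair is protected, its witness survives, because
$z\notin\{a,c\}$ and $x'\ne v$.

Only Step~6 changes signatures. It raises the total surpluses of $v$ and $x$
by at most one each. If $x$ already had total surplus at least two, it gives
up a color in a block of positive surplus, so its total does not rise. Each
vertex plays the role of $v$ at most once. Hence no total surplus exceeds
three.
\end{proof}

\section{Using the spare color}\label{sec:spare}
The input satisfies (i) and (ii) of Lemma~\ref{lem:state}. Two rivals are
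\emph{in conflict} if their missing sets are equal. The conflicts form a graph
on the full vertices with maximum degree at most $P$.

Write $\col(e)$ for the color of an edge. Distinct edges $e,f$ \emph{clash} if
there are rivals $u\in e$ and $v\in f$ with
\[
 M(u)\cup\{\col(e)\}=M(v)\cup\{\col(f)\}.
\]
Given $e$ and $u$, property (ii) leaves at most $P$ choices of $v$. Each
determines $\col(f)$, and hence $f$. So an edge clashes with at most $2P$
others.

\subsection{Algorithm}
We first sample a set $I$ of full vertices that contains no conflict, and let
$R$ be the set of the other full vertices. Call an edge of $G$ \emph{allowed}
if its ends are not in conflict with each other. We next sample a subgraph $F$
of allowed edges, no two of which clash. Finally, we find a matching in $F$
that covers $R$, and recolor it with color $q+1$.

\subsection{Analysis}
Both samples come from the next lemma. Recall that $P\le\Delta^{1/20}$.
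\begin{lemma}\label{lem:sample}
Let $\Gamma$ be a graph of maximum degree at most $2P$, and let $0<p<1$.
Consider a family of subsets of $V(\Gamma)$, each of size at most $\Delta$,
with each vertex in at most $\Delta$ of them. Some independent set $Y$
satisfies, for every member $X$,
\[
 p(1-2Pp)|X|-\Delta^{2/3}\le|Y\cap X|\le p|X|+\Delta^{2/3}.
\]
\end{lemma}
\begin{proof}
Select vertices independently with probability $p$, and let $Y$ consist of the
selected vertices with no selected neighbor. A vertex lies in $Y$ with
probability between $p(1-2Pp)$ and $p$. The count $|Y\cap X|$ depends on at
most $3P\Delta$ selections, each of which changes it by at most $3P$. By
McDiarmid's inequality, a deviation above $\Delta^{2/3}$ has probability
$\exp(-\Omega(\Delta^{1/3}/P^3))\le\exp(-\Delta^{1/6})$. Each such event
shares variables with $\Delta^{O(1)}$ others, so the local lemma applies.
\end{proof}

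\begin{lemma}\label{lem:cover}
Let $F$ be a simple graph, let $R\subseteq V(F)$, and let $m\ge1$ be an
integer. Suppose that every vertex of $R$ has degree at least $m$, and every
vertex of $F$ has at most $m-1$ neighbors in $R$. Then some matching of $F$
covers $R$.
\end{lemma}
\begin{proof}
Add a vertex if necessary to make the order even, and make all vertices
outside $R$ pairwise adjacent. Call the result $F^+$. The edges meeting $R$
are unchanged, so it suffices to find a perfect matching of $F^+$. By Tutte's
theorem~\cite{Tutte}, one exists if $F^+-S$ has at most $|S|$ odd components
for every vertex set $S$.

Let $Q\subseteq R$ be a component of $F^+-S$. Each of its vertices has at most
$\min\{|Q|,m\}-1$ neighbors in $Q$. The number of edges from $Q$ to $S$ is
therefore at least
\[
 |Q|\bigl(m+1-\min\{|Q|,m\}\bigr)\ge m .
\]
A vertex of $S$ receives at most $m-1$ edges from $R$, so there are at most
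$|S|$ such components. At most one component is not contained in $R$. The
number of odd components is thus at most $|S|+1$. It has the parity of $|S|$,
so it is at most $|S|$.
\end{proof}

\begin{lemma}[The last color]\label{lem:spare}
If a coloring satisfies (i) and (ii) of Lemma~\ref{lem:state}, then recoloring
a suitable matching with color $q+1$ distinguishes all rivals.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sample} to the conflict graph with $p=1/(4P)$. The family
contains, for each vertex of $G$, its set of full neighbors. With $I$ the
resulting set, every vertex of $G$ has at most
\[
 \Delta\Bigl(1-\frac1{8P}\Bigr)+\Delta^{2/3}\le\Delta\Bigl(1-\frac1{9P}\Bigr)
\]
neighbors in $R$.

Next apply the lemma to the clash graph on the allowed edges, with $p=P^{-3}$,
to obtain $F$. For each vertex, the family contains its set of allowed edges
and its set of allowed edges leading to $R$. A vertex of $R$ has degree at
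least $q-t^2\ge\Delta-P$, so it has at least $\Delta-2P$ allowed edges. Since
$\Delta^{2/3}=o(p\Delta/P)$, its degree in $F$ is at least
\[
 p(1-2P^{-2})(\Delta-2P)-\Delta^{2/3}\ge p\Delta\Bigl(1-\frac1{20P}\Bigr).
\]
On the other hand, every vertex has at most $p\Delta(1-1/(10P))$ neighbors in
$R$ along edges of $F$. The two bounds differ by $\Delta/(20P^4)\ge2$. So
Lemma~\ref{lem:cover} gives a matching of $F$ covering $R$, which we recolor.

Let $u,v$ be rivals. If exactly one is covered, the new color distinguishes
them. If neither is covered, they can be in conflict only if both lie in $I$,
which is impossible. If one edge covers both, that edge is allowed. Their
color sets then differed before and undergo the same replacement. If different
edges cover them, equal color sets would mean that two edges of $F$ clash.
\end{proof}

\section{Spreading the marks}\label{sec:spread}
It remains to prove~\eqref{eq:spread}. We compare the exchanges with an
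\emph{ideal process} on the palette. In a round of that process, each pair of
a given pairing is transposed independently with probability $1/2$.

\subsection{Algorithm}
\paragraph{Choosing the pairings.}
Identify a block of size $b$ with $\mathbb Z_b$. The $b$ pairings
$\{\{c,c'\}:c\ne c',\ c+c'=\sigma\}$, for $\sigma\in\mathbb Z_b$, partition
its pairs of colors. Given the pairings chosen so far, let $y_c(c_0)+1/b$ be
the probability that the ideal process takes $c_0$ to $c$. The next pairing is
the one that minimizes the new value of $\sum_c\|y_c\|^2$. We choose $5L$
pairings in this way in each block, and run all blocks together.

\paragraph{Choosing the exchanges.}
Fix a test $(X,\mathcal T)$. For a color set $S$, let $f_i(S)$ be the expected
number of members of $\mathcal T$ contained in the image of $S$ under ideal
rounds $i+1,\ldots,5L$. After $i$ actual rounds, the \emph{score} of the test
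is
\[
 \Phi_i=\sum_{u\in X}f_i(\tau(u)) .
\]
In round $i$ we make a random exchange along the $i$th pairing. We keep an
outcome in which every test satisfies
\begin{equation}\label{eq:step}
 |\Phi_i-\Phi_{i-1}|\le\frac{\Phi_{i-1}}{500L}+2\kappa\beta L^2,
\end{equation}
where $\kappa=O(1)$ is sufficiently large.

\subsection{Analysis}
\begin{lemma}[Simultaneous spreading]\label{lem:spread}
For every admissible collection of tests, outcomes satisfying~\eqref{eq:step}
exist in every round. The final coloring satisfies~\eqref{eq:spread}. All
signatures are unchanged, and all protected pairs stay distinguished.
\end{lemma}
\begin{proof}
The last sentence follows from Lemma~\ref{lem:chains}, since every pair of
colors lies inside a block.

\emph{Mixing.} A round replaces the vectors $y_c,y_{c'}$ of each pair by their
average. This lowers $\sum_c\|y_c\|^2$ by $\|y_c-y_{c'}\|^2/2$ per pair. Since
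$\sum_cy_c=0$,
\[
 \sum_{\{c,c'\}}\|y_c-y_{c'}\|^2=b\sum_c\|y_c\|^2 .
\]
The best of the $b$ pairings therefore at least halves the sum. The sum starts
below $q$, so after $5L$ rounds it is at most $q^{-4}$. Every transition
probability within the block is then within $q^{-2}$ of $1/b$. If $S$ is the
ideal image of $\tau(u)$ under all rounds, it follows that
\begin{equation}\label{eq:marginal}
 (1-1/q)\rho_u(c)\le\Pr[c\in S]\le(1+1/q)\rho_u(c).
\end{equation}

\emph{Several marks.} At every time in the ideal process, the current image
$S$ satisfies
\begin{equation}\label{eq:negative}
 \Pr[T\subseteq S]\le\prod_{c\in T}\Pr[c\in S]\qquad\text{for all }T .
\end{equation}
This is a discrete form of Liggett's inequality for symmetric
exclusion~\cite{Liggett}, and we include the proof. Equality holds at the
start. Apply one random transposition. If $T$ contains neither of its colors,
both sides are unchanged. If $T$ contains exactly one, each side becomes the
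average of its old values at $T$ and at the transposed set. If $T$ contains
both, the left side is unchanged, and the right side cannot fall because two
factors are replaced by their average.

By~\eqref{eq:marginal} and~\eqref{eq:negative}, we have
$\Phi_0\le(1+1/q)^j\mu$. For $j=1$ we also have $\Phi_0\ge(1-1/q)\mu$.

\emph{One round.} By Lemma~\ref{lem:chains}, a random exchange acts on the
marks of each unprotected vertex exactly as an ideal round does. Hence
$\Phi_i$ has conditional mean $\Phi_{i-1}$.

If $j>1$, the terms $f_i(\tau(u))$ lie in $[0,\beta]$, and each chain affects
at most two of them. If $j=1$, then $f_i$ is additive over colors. We split
$f_i(\tau(u))$ into one term for each color pair and one for each unpaired
color. These terms lie in $[0,2]$, and again each chain affects at most two.
In both cases we divide by $2\beta$ and apply~\eqref{eq:tail}.
Inequality~\eqref{eq:step} fails with probability at most
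$2e^{-\kappa L/1000}$.

A test depends on at most $q|X|$ chains. Each chain affects at most two
unprotected vertices, and each of those lies in $\Delta^{O(1)}$ tests. The
local lemma therefore applies for a sufficiently large $\kappa$.

Iterating~\eqref{eq:step} over the $5L$ rounds gives
\[
 0.99\Phi_0-O(\beta L^3)\le\Phi_{5L}\le1.02\Phi_0+O(\beta L^3).
\]
Since $\Phi_{5L}=Z$, this proves~\eqref{eq:spread}.
\end{proof}
The scores can be evaluated in polynomial time. Each $f_i(S)$ is a sum, over
the $j$-subsets of $S$, of the probability that the subset is carried to a
member of $\mathcal T$. A backward recurrence on the $\binom qj$ subsets of
the palette computes these probabilities exactly.

\section*{AI use statement.}
This paper, including its proofs, was produced by an AI system. The proofs
have not been refereed or formally verified.

\end{document}
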